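# Quantum indeterminism on a separatrix, at all time scales

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. The quantum system
3. The classical system
4. Sensitivity to initial conditions and the time spent at the saddle
5. The quantum evolution at arbitrary times
6. The passage to the limit and the law of a position measurement
7. Invariants and returns
8. Conclusion

## 1. Introduction

A ball at rest on top of a barrier stays there forever, but the smallest error in its preparation sends it away. A quantum particle cannot be prepared without such an error. T. Paul [P1] used this to give a meaning to the classical flow at infinite time. Under the group of dilations, a coherent state placed at the fixed point spreads over the unstable manifold in a time of order $L\approx\log(1/\hbar)$. A position measurement may then return any point of that manifold. For a double well, whose separatrix is an "8", he describes a new dynamics between the fixed point and the two loops, and suggests that it is stable.

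Much is known about the beginning of this evolution. The Gaussian approximation holds for a fraction of $L$ [CR], and Taboada [Ta] has recently reached the Ehrenfest time in a normally hyperbolic setting. De Bièvre and Robert [DR] computed the density during the first passage along a separatrix. Paul [P2] states an iteration of the passage around the 8, with explicit errors, up to times of order $L^2/\log L$; see also [P3]. To our knowledge this is the longest range obtained for a coherent state at a saddle. Lablée [La] found later revivals of the autocorrelation, for packets prepared in a narrower spectral window. Recurrences with period of order $L$ also appear in the physics literature [HGUR], and collapse and revival on regular orbits are reviewed in [R].

We describe what comes afterwards, for a general double well and a coherent state of any shape.

* **One formula gives the law of the position, on the logarithmic scale, up to any power of $L$** (Theorem A). It involves an explicit random variable $Z$, which shortens each turn from $L$ to about $L-Z$. The periodic motion dissolves exactly at the scale $L^2$. After that, $\log|x|/\log\hbar$ is uniform on $[0,1/2]$. This uniform law also holds at most times of any interval much longer than $L^2$, however late.
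* **All limits in phase space are determined, with no restriction on time** (Theorem B). They belong to an explicit family. For the Hamiltonian $\xi^2+x^2(x^2-1)$ of [P1], and for generic wells, every member of the family occurs.
* **There is no revival for $L\ll t\le L^B$, whatever $B$ is**, but there is an almost complete one before a time $\hbar^{-C}$ (Theorem C).

The spectral input, Proposition 1, is essentially due to Colin de Verdière and Parisse [CP]; see also [La]. We prove it in the form we need. The new results are the three theorems.

## 2. The quantum system

Let $V$ be real, smooth and polynomially bounded, with $V\to+\infty$ at infinity. We assume that $V(x)=-x^2/2+O(x^3)$ at $0$, and that $V$ has exactly two other zeros $x_-<0<x_+$, both simple. Put
$$P=-\frac{\hbar^2}{2}\frac{d^2}{dx^2}+V .$$
The example of [P1] is $2P$ with $V=(x^4-x^2)/2$.

Fix a Schwartz function $a$ with $\|a\|_{L^2}=1$, and let
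$$\psi^0(x)=\hbar^{-1/4}a(x/\sqrt\hbar),\qquad \psi^t=e^{-itP/\hbar}\psi^0 .$$
A position measurement at time $t$ is a random variable $X_t$ with law $|\psi^t|^2dx$.

We have $\|P\psi^t\|=\|P\psi^0\|\le C\hbar$. If $\psi_K^t$ is the spectral projection of $\psi^t$ on $[-K\hbar,K\hbar]$, it follows that
$$\|\psi^t-\psi^t_K\|\le C/K\qquad\text{for all }t. \tag{1}$$

Given times $t=t(\hbar)$, we write $\psi^t\rightharpoonup\mu$ if $\langle\psi^t,\mathrm{Op}_\hbar(b)\psi^t\rangle\to\int b\,d\mu$ for all $b\in C_c^\infty(\mathbb R^2)$. Such *semiclassical measures* exist along subsequences. Since $V$ is confining and $P\psi^t\to0$, they are probability measures on $\{\xi^2/2+V=0\}$.

## 3. The classical system

This level set is the 8. It consists of the fixed point $O=(0,0)$ and two trajectories $\gamma_\pm(s)$, $s\in\mathbb R$, with $\gamma_\pm(0)=(x_\pm,0)$. For $x$ between $0$ and $x_\pm$, put
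$$p=\sqrt{-2V},\qquad s(x)=\Big|\int_x^{x_\pm}\frac{dx'}{p}\Big|,\qquad S(x)=\Big|\int_x^{x_\pm}p\,dx'\Big| .$$
Thus $s(x)$ is the travel time to the turning point. We set $s=0$ outside $[x_-,x_+]$. There are constants $\kappa_\pm,S_\pm>0$ such that, as $x\to0^\pm$,
$$s(x)=\log\frac{\kappa_\pm}{|x|}+O(x),\qquad S(x)=S_\pm-\frac{x^2}2+O(x^3). \tag{2}$$
Define
$$L=\log\frac{\kappa_+\kappa_-}{\hbar},\quad \ell=\frac12\log\frac{\kappa_+}{\kappa_-},\quad \beta=\frac{S_++S_-}{\hbar}-\frac\pi2,\quad \omega=\frac{S_+-S_-}{2\hbar}\pmod{2\pi}.$$

Throughout, $\hbar\to0$ along a sequence for which $\omega$ tends to some $\omega_0$. Every sequence has such a subsequence. For even $V$ we have $\omega=\ell=0$, and there is no restriction.

We record the position measurement through
$$D_t=s(X_t).$$
This equals $\log(1/|X_t|)+O(1)$ as long as $X_t$ stays bounded.

## 4. Sensitivity to initial conditions and the time spent at the saddle

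A classical particle of energy $\hbar\varepsilon$ goes around a loop in time $L-\log|\varepsilon|+O(1)$. An uncertainty of order $\hbar$ in the energy therefore produces an uncertainty of order one at each turn. We now construct the quantum version of this quantity.

In the variable $y=x/\sqrt\hbar$, the eigenvalue equation near the saddle is modelled by
$$w''+(y^2+2\varepsilon)w=0. \tag{3}$$
Let $M$ be Kummer's function, $b_0=1/4$ and $b_1=3/4$. Equation (3) has the real solutions, even for $\nu=0$ and odd for $\nu=1$,
$$w_\nu=\frac{|\Gamma(b_\nu+i\varepsilon/2)|\,e^{\pi\varepsilon/4}}{2\Gamma(2b_\nu)}\;y^\nu e^{-iy^2/2}M(b_\nu+i\varepsilon/2,\,2b_\nu,\,iy^2).$$
Put $\chi=y^2/2+\varepsilon\log|y|$. The standard expansion of $M$ [O, Ch. 7] gives, as $y\to+\infty$,
$$w_\nu=y^{-1/2}\big(\cos(\chi+\varphi_\nu)+O(y^{-2})\big),\qquad \varphi_\nu=-\frac{\pi b_\nu}2-\arg\Gamma\Big(b_\nu+\frac{i\varepsilon}2\Big). \tag{4}$$
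This is locally uniform in $\varepsilon$, and $w_\nu'$ has the corresponding expansion. Computing the Wronskian at $0$ and at infinity shows that $\sin(\varphi_0-\varphi_1)>0$.

Every real solution thus behaves like $|y|^{-1/2}\operatorname{Re}(\zeta_\pm e^{i\chi})$ at $\pm\infty$, and either coefficient determines it. Let $\mathsf S$ be the matrix with eigenvalue $e^{2i\varphi_0}$ on $(1,1)$ and $e^{2i\varphi_1}$ on $(1,-1)$. The vectors $\zeta=(\zeta_+,\zeta_-)$ that occur are exactly those with $\zeta=\mathsf S\bar\zeta$.

Put $\Delta=\omega+\ell\varepsilon$ and $\mathsf J=\operatorname{diag}(e^{i\Delta},e^{-i\Delta})$. The matrix $\mathsf{JSJ}$ is unitary and symmetric. Its trace and determinant show that its eigenvalues are $e^{i\theta_1},e^{i\theta_2}$, where
$$\theta_{1,2}=\varphi_0+\varphi_1\pm\arccos\big(\cos(\varphi_0-\varphi_1)\cos2\Delta\big). \tag{5}$$
They are distinct. Hence there are real orthonormal eigenvectors $A_\sigma=(A_\sigma^+,A_\sigma^-)$, $\sigma=1,2$, smooth in $(\varepsilon,\omega)$.

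The vector $\zeta=e^{i\theta_\sigma/2}\mathsf J^{-1}A_\sigma$ satisfies $\zeta=\mathsf S\bar\zeta$. It therefore defines a nonzero real solution $e_\sigma(y,\varepsilon)$ of (3). In particular $A_\sigma^\pm\neq0$.

In limiting quantities these objects are always taken at $\omega=\omega_0$. Define
$$\hat a_\sigma(\varepsilon)=\sqrt{2/\pi}\int e_\sigma(y,\varepsilon)\,a(y)\,dy .$$
We shall see that $\sum_\sigma\int|\hat a_\sigma|^2d\varepsilon=1$.

**Definition.** Choose $(\sigma,\varepsilon)$ at random with law $|\hat a_\sigma(\varepsilon)|^2d\varepsilon$, and set $Z=-\theta_\sigma'(\varepsilon)$.

Each $\theta_\sigma$ is real analytic. By Stirling's formula it equals $-\varepsilon\log|\varepsilon|+O(|\varepsilon|)$ at infinity, so it is not a polynomial. In particular $Z$ has a density.

For even $V$ and $a=\pi^{-1/4}e^{-y^2/2}$, we have $\theta_1=2\varphi_0$, $e_1=w_0/\sqrt2$ and $\hat a_2=0$. The Laplace transform of $M$ gives
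$$|\hat a_1(\varepsilon)|^2=(2\pi)^{-3/2}\Big|\Gamma\Big(\frac14+\frac{i\varepsilon}2\Big)\Big|^2,\qquad Z=\operatorname{Re}\frac{\Gamma'}{\Gamma}\Big(\frac14+\frac{i\varepsilon}2\Big). \tag{6}$$

## 5. The quantum evolution at arbitrary times

Iterating an approximate propagator accumulates errors. We use the exact eigenfunctions instead, so that the errors do not depend on time. Put
$$\Phi(x,\varepsilon)=\frac{S(x)}\hbar+\varepsilon s(x)-\frac\pi4,\qquad \mathcal E_c=\mathbb R\setminus[x_-+c,\,x_+-c].$$

**Proposition 1.** *Fix $K$. For small $\hbar$, each root in $[-K,K]$ of one of the equations*
$$L\varepsilon+\beta+\theta_\sigma(\varepsilon)=2\pi k,\qquad\sigma=1,2,\quad k\in\mathbb Z, \tag{7}$$
*lies within $O(\hbar^{1/5})$ of exactly one eigenvalue $\varepsilon_{\sigma,k}$ of $P/\hbar$. Every eigenvalue in $[-K,K]$ lies that close to a root.*

*With $\varepsilon=\varepsilon_{\sigma,k}$ and a suitable sign, the normalized real eigenfunction $u=u_{\sigma,k}$ satisfies the following, uniformly in $(\sigma,k)$.*

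*(a) For $|y|\le\hbar^{-1/10}$,*
$$\hbar^{1/4}u(\sqrt\hbar\,y)=2L^{-1/2}\big(e_\sigma(y,\varepsilon)+O(L^{-1})\big).$$

*(b) For some $R_0=R_0(K)$, each small $c>0$, and $R_0\sqrt\hbar\le\pm x\le|x_\pm|-c$,*
$$u(x)=2L^{-1/2}(-1)^kp^{-1/2}\big(A_\sigma^\pm(\varepsilon)\cos\Phi+O_c(\hbar x^{-2}+L^{-1})\big).$$

*(c) $L\int_{\mathcal E_c}u^2\le C\sqrt c+o(1)$.*

*Proof.* **Outer region.** Let $U_\pm$ be the solution of $PU=\hbar\varepsilon U$ that is square integrable at $\pm\infty$. We use the Airy approximation at a simple turning point [O, Ch. 11]. It allows $U_\pm$ to be normalized, continuously in $\varepsilon$, so that
$$U_\pm=p^{-1/2}\big(\cos\Phi+O(\hbar x^{-2})\big),\qquad \hbar U_\pm'=\pm p^{1/2}\big(\sin\Phi+O(\hbar x^{-2})\big) \tag{8}$$
on compact sets strictly between $0$ and $x_\pm$. It also bounds $U_\pm^2$ by a constant times the distance to the turning point to the power $-1/2$, and $U_\pm$ decays exponentially beyond that point. So its squared norm on its own side of $\mathcal E_c$ is at most $C\sqrt c+o(1)$.

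Let $Q=p^2+2\hbar\varepsilon$. For small $|x|\ge R_0\sqrt\hbar$ we have
$$Q\asymp x^2,\qquad Q^{-1/4}(Q^{-1/4})''=O(|x|^{-3}),\qquad \sqrt Q=p+\hbar\varepsilon/p+O(\hbar^2|x|^{-3}).$$
The relative Liouville–Green error is $O\big(\hbar\int|Q^{-1/4}(Q^{-1/4})''|\big)=O(\hbar x^{-2})$ [O, Ch. 6, Thm. 2.2]. Therefore (8) holds down to $|x|=R_0\sqrt\hbar$.

**Inner region.** Put $Y=\hbar^{-1/10}$, $\Omega=(L\varepsilon+\beta)/2$ and $v_\pm(y)=\hbar^{1/4}U_\pm(\sqrt\hbar y)$. By (2), at $y=\pm Y$ we have
$$\Phi=\Omega\pm\Delta-\chi+O(\hbar^{1/5})\pmod{2\pi}.$$
The real solution of (3) with $\zeta_\pm=e^{-i(\Omega\pm\Delta)}$ is
$$w^\pm=\frac{-\sin(\varphi_1+\Omega\pm\Delta)\,w_0\pm\sin(\varphi_0+\Omega\pm\Delta)\,w_1}{\sin(\varphi_0-\varphi_1)} .$$
Express Cauchy data in the basis $w_0,w_1$. By (4) and (8), the coordinates of $v_\pm$ and $w^\pm$ differ by $O(\hbar^{1/5})$ at $\pm Y$.

Now $v_\pm$ solves (3) with right-hand side $O(\sqrt\hbar|y|^3)v_\pm$, and $w_\nu=O((1+|y|)^{-1/2})$. By variation of constants and Gronwall's lemma, its coordinates change by $O(\sqrt\hbar Y^3)=O(\hbar^{1/5})$ between $\pm Y$ and $0$.

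**Eigenvalues.** The number $\varepsilon$ is an eigenvalue exactly when the Wronskian of $v_+,v_-$ vanishes. Up to $O(\hbar^{1/5})$, this is the Wronskian of $w^+,w^-$, namely
$$\frac{\cos(\varphi_0-\varphi_1)\cos2\Delta-\cos(2\Omega+\varphi_0+\varphi_1)}{\sin(\varphi_0-\varphi_1)}=\frac{2\sin(\Omega+\theta_1/2)\sin(\Omega+\theta_2/2)}{\sin(\varphi_0-\varphi_1)} .$$
By (5), the two sines in the numerator cannot both be small. Every eigenvalue therefore satisfies (7) up to $O(\hbar^{1/5})$. Conversely, a change of sign gives an eigenvalue near each root.

**Eigenfunctions.** At such an eigenvalue, comparison of the coefficients $\zeta_\pm$ gives $A_\sigma^\pm w^\pm=(-1)^ke_\sigma+O(\hbar^{1/5})$. An eigenfunction is thus $(A^\pm_\sigma+O(\hbar^{1/5}))U_\pm$ on $\pm x>0$.

The region $|y|\le R_0$, the set $\mathcal E_c$ and the error in (8) each contribute $O(1)$ to its squared norm. So does $\int\cos(2\Phi)\,dx/p$ over the remaining region, by an integration by parts. The squared norm is therefore
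$$\sum_\pm (A_\sigma^\pm)^2\,\frac12\cdot\frac L2+O(1)=\frac L4+O(1).$$
This proves (a), (b) and (c).

Finally, two eigenvalues near the same root would, by these formulas, have eigenfunctions with scalar product tending to $1$. This contradicts orthogonality. ∎

By (a) and the rapid decay of $a$, the coefficients of $\psi^0$ are
$$c_{\sigma,k}=\langle u_{\sigma,k},\psi^0\rangle=\sqrt{2\pi/L}\,\big(\hat a_\sigma(\varepsilon_{\sigma,k})+o(1)\big). \tag{9}$$
In each family the spacing is $2\pi/L+O(L^{-2})$. Riemann sums and (1) now give $\sum_\sigma\int|\hat a_\sigma|^2=1$.

Also $\sum|c_{\sigma,k}|=O_K(\sqrt L)$ over the window $|\varepsilon_{\sigma,k}|\le K$. By (1), (a), (c) and the triangle inequality, the upper limit below is at most $C_K(\rho+\sqrt c)+C/K^2$ for every $K$. Hence
$$\lim_{\rho,c\to0}\ \limsup_{\hbar\to0}\ \sup_t\ \mathbb P\big(|X_t|\le\rho\sqrt\hbar\ \text{ or }X_t\in\mathcal E_c\big)=0. \tag{10}$$
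In particular $D_t\le L/2+O(1)$ in probability, uniformly in time.

The next lemma is the main step. It says that multiplication by $\cos(2\pi js/L)$ shifts the quantum number by $\pm j$.

**Lemma 2.** *Let $j\ge1$ be an integer with $j=o(L)$. Uniformly in $t\in\mathbb R$,*
$$\mathbb E\cos\frac{2\pi jD_t}L=(-1)^j\operatorname{Re}\sum_{|\varepsilon_{\sigma,k}|\le K}|c_{\sigma,k}|^2e^{it(\varepsilon_{\sigma,k+j}-\varepsilon_{\sigma,k})}+o(1)+O(1/K). \tag{11}$$
*Here $o(1)$ is for fixed $K$, and the constant in $O(1/K)$ does not depend on $K$.*

*Proof.* Fix $\sigma$ and omit it. Put
$$d_k=\cos(2\pi js/L)\,u_k-\tfrac12(-1)^j(u_{k+j}+u_{k-j}),\qquad d=\sum_{|\varepsilon_k|\le K}c_ke^{-it\varepsilon_k}d_k .$$
We show that $\|d\|\to0$ uniformly in $t$. Fix $R\ge R_0$ and a small $c>0$, and consider three regions.

On $|y|\le R$, (2) gives $s=L/2\pm\ell-\log|y|+o(1)$. So the cosine differs from $(-1)^j$ by a bounded function that tends to $0$ for $y\neq0$. Also $\varepsilon_{k\pm j}-\varepsilon_k\to0$. By (a), each $d_k$ has norm $o(L^{-1/2})$ on this region, uniformly in $k$. Hence $d$ has norm $o(1)$ there.

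On $\mathcal E_c$, (c) bounds the norm of $d$ by $C_Kc^{1/4}+o(1)$.

On the remaining region we use (b) and the variable $s\in[0,L]$, with $|ds|=dx/p$. By the triangle inequality, the remainders in (b) contribute $O_c(R^{-2}+L^{-1/2})$ to the norm. For $m=\pm j$, (7) gives
$$\varepsilon_{k+m}=\varepsilon_k+2\pi m/L+\eta_k,\qquad\eta_k=O(j/L^2).$$
Write the cosines as exponentials, and let $A$ be the component of $A_\sigma$ on the side considered. The main term of $p^{1/2}d$ is then a sum of four terms. Each is a bounded function, independent of $k$, times
$$L^{-1/2}\sum_k(-1)^kc_ke^{-it\varepsilon_k}e^{\pm i\varepsilon_ks}\big[A(\varepsilon_k)-A(\varepsilon_{k+m})e^{\pm i\eta_ks}\big].$$
The bracket is a series $\sum_{n\ge0}\alpha_{k,n}(s/L)^n$ with $\sum_n\sup_k|\alpha_{k,n}|=O(j/L)$. Since the $\varepsilon_k$ are $\pi/L$-separated, we have, for any coefficients $z_k$ [MV],
$$\int_0^L\Big|\sum_kz_ke^{i\varepsilon_ks}\Big|^2ds\le CL\sum_k|z_k|^2 .$$
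Applying this for each $n$ bounds the norm of the main term by $O(j/L)$.

Letting $\hbar\to0$, then $R\to\infty$, then $c\to0$ proves that $\|d\|\to0$.

By (1), we may replace $\psi^t$ by $\psi_K^t$ in the expectation, at a cost $O(1/K)$. Orthogonality of the exact eigenfunctions then gives, for each family,
$$\tfrac12(-1)^j\sum_k\sum_{m=\pm j}\bar c_{k+m}\,c_k\,e^{it(\varepsilon_{k+m}-\varepsilon_k)}+o(1).$$
The two values of $m$ give conjugate sums, up to $O(j)$ edge terms of size $O(1/L)$. Finally $\bar c_{k+j}c_k=|c_k|^2+o(1/L)$ by (9). ∎

At very long times, neighbouring phases in (11) are far apart, and the sum is no longer a Riemann sum. The following lemma replaces that argument.

**Lemma 3.** *Let $I$ be a compact interval, $f$ a continuous function on $I$, and $r_k=(2\pi k-\beta)/L$. Suppose that $G_\hbar\to G$ in $C^\infty(I,\mathbb R)$, where $G$ is analytic and not a polynomial. If $\Lambda\to\infty$ and $\Lambda\le L^B$ for a fixed $B$, then uniformly in $\alpha\in\mathbb R$,*
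$$\frac1L\sum_{r_k\in I}f(r_k)\,e^{i\alpha k+i\Lambda G_\hbar(r_k)}\longrightarrow0 .$$

*Proof.* Along a subsequence we can fix an integer $m$ such that either $m=2$ and $\Lambda\le L^{3/2}$, or $m\ge3$ and $L^{m-3/2}\le\Lambda\le L^{m-1/2}$.

The function $G^{(m)}$ has finitely many zeros in $I$. Remove small neighbourhoods of them, and approximate $f$ by a step function. This reduces the problem to $f=1$ on an interval where $|G^{(m)}|$ is bounded below.

There the $m$-th derivative of the phase with respect to $k$ is comparable to $\lambda=\Lambda L^{-m}$. Van der Corput's estimate [Ti, Thms. 5.9 and 5.13] bounds the sum by a constant times
$$L\,\lambda^{1/(2^m-2)}+L^{1-2^{2-m}}\lambda^{-1/(2^m-2)} .$$
The first term is $o(L)$ because $\lambda\le L^{-1/2}$. For $m=2$ the second is $L\Lambda^{-1/2}=o(L)$. For $m\ge3$ it is $o(L)$ because $\lambda^{-1}\le L^{3/2}$ and $\frac{3/2}{2^m-2}<2^{2-m}$. ∎

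## 6. The passage to the limit and the law of a position measurement

Write $\|r\|$ for the distance from a real number $r$ to $\mathbb Z$.

**Theorem A.** *Fix $B>0$. Let $0\le t\le L^B$, and let $j\ge1$ be an integer with $j=o(L)$. Then*
$$\mathbb E\cos\frac{2\pi jD_t}{L}=\mathbb E\cos\Big(\frac{2\pi j}L\Big(t-\frac L2+\frac tLZ\Big)\Big)+o(1). \tag{12}$$
*Moreover:*

1. *If $t=o(L^2)$, then $D_t/L-\|t/L-\frac12\|\to0$ in probability.*
2. *If $t=(n+\frac12)L$ with $n$ an integer, $n\to\infty$ and $n=o(L)$, then $D_t/n\to|Z|$ in law.*
3. *If $t/L^2\to\tau<\infty$ and $t/L\to r$ modulo $1$, then $D_t/L\to\|r-\frac12+\tau Z\|$ in law.*
4. *If $t/L^2\to\infty$ and $t\le L^B$, then $D_t/L$ and $\log|X_t|/\log\hbar$ converge in law to the uniform distribution on $[0,\frac12]$.*
5. *Let $T/L^2\to\infty$, with no upper bound on $T$, and let $\eta>0$. Consider the times $t\in[t_0,t_0+T]$ at which the law of $D_t/L$ is at Lévy distance more than $\eta$ from this uniform law. Their proportion tends to $0$, uniformly in $t_0\in\mathbb R$.*

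*Proof.* Let $F_\sigma$ be the inverse, on compact sets, of $\varepsilon\mapsto\varepsilon+\theta_\sigma(\varepsilon)/L$. It tends to the identity in $C^\infty$, and $\varepsilon_{\sigma,k}=F_\sigma(r_k)+O(\hbar^{1/5})$. Put $h=2\pi j/L$. Since $F_\sigma(r)=r-\theta_\sigma(F_\sigma(r))/L$, we have
$$\varepsilon_{\sigma,k+j}-\varepsilon_{\sigma,k}=h+\frac hLG_\hbar(r_k)+O(\hbar^{1/5}), \tag{13}$$
where
$$G_\hbar(r)=-\int_0^1(\theta_\sigma\circ F_\sigma)'(r+vh)\,dv\longrightarrow-\theta_\sigma'(r)\quad\text{in }C^\infty .$$
Put $\Lambda=ht/L$. Since $t\hbar^{1/5}\to0$, the sum in (11) is
$$e^{iht}\sum_\sigma\frac{2\pi}L\sum_{|r_k|\le K}|\hat a_\sigma(r_k)|^2e^{i\Lambda G_\hbar(r_k)}+o(1).$$
The expectation on the right of (12) is $(-1)^j\operatorname{Re}\big(e^{iht}\,\mathbb Ee^{i\Lambda Z}\big)$.

We may assume that $\Lambda$ converges in $[0,\infty]$. If the limit is finite, Riemann sums give (12) after letting $K\to\infty$. If it is infinite, the sum tends to $0$ by Lemma 3, and $\mathbb Ee^{i\Lambda Z}\to0$ because $Z$ has a density. This proves (12).

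**Items 1, 3 and 4.** By (10), every limit law of $D_t/L$ is a probability on $[0,\frac12]$. It is determined by its integrals against $\cos2\pi jr$, $j\ge1$. These are given by (12) with $j$ fixed, after passing in item 1 to a subsequence on which $t/L$ converges modulo $1$. Also by (10), $D_t/L-\log|X_t|/\log\hbar\to0$ in probability.

**Item 2.** Put $\xi_j=2\pi jn/L$. Since (12) holds for every sequence $j=o(L)$, we have
$$\mathbb E\cos(\xi_jD_t/n)-\mathbb E\cos(\xi_jZ)\to0$$
uniformly for bounded $\xi_j$. Let $J=\lfloor\eta L/n\rfloor$. The average of $\cos2\pi jr$ over $1\le j\le J$ is at most $\frac12$ when $\|r\|\ge1/J$. Therefore
$$\mathbb P\big(\|D_t/L\|\ge1/J\big)\le2\sup_{0\le\xi\le2\pi\eta}\mathbb E(1-\cos\xi Z)+o(1).$$
With (10), this shows that $D_t/n$ is tight. The $\xi_j$ become dense, so every limit law has the same cosine transform as $|Z|$. This transform determines a law on $[0,\infty)$.

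**Item 5.** Fix $j$ and $K$. By (13), the frequencies in (11) are
$$h+2\pi jL^{-2}\big(-\theta_\sigma'(\varepsilon_{\sigma,k})+o(1)\big).$$
Expand the squared modulus of the sum and average over $[t_0,t_0+T]$. Pairs whose values of $\theta'$ differ by more than $\rho>0$ contribute $O(L^2/(\rho T))\to0$. The other pairs have total weight at most $\mathbb P(|Z-Z'|\le\rho)+o(1)$, where $Z'$ is an independent copy of $Z$. This probability tends to $0$ with $\rho$.

Letting $K\to\infty$, the mean square in time of $\mathbb E\cos(2\pi jD_t/L)$ tends to $0$, uniformly in $t_0$. By (10), finitely many of these coefficients control the Lévy distance to within $\eta$. Chebyshev's inequality concludes the proof. ∎

The variable $D_t$ measures time along the unstable manifold. Item 4 thus makes the uniform delocalization of [P1] precise for a bounded system. The law is uniform for the invariant measure $ds$, cut off at distance $\sqrt\hbar$ from the saddle. It depends neither on the well nor on the shape of the initial state.

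## 7. Invariants and returns

We now return to ordinary phase space and allow all times. Let $\mathcal G$ be the set of pairs $g=(g_1,g_2)$ of measurable complex functions with
$$|g_\sigma|\le|\hat a_\sigma|\quad\text{almost everywhere}.$$
For $g\in\mathcal G$, put
$$f_\pm(s)=\frac1{\sqrt{2\pi}}\int e^{i\varepsilon s}\sum_\sigma g_\sigma(\varepsilon)A_\sigma^\pm(\varepsilon)\,d\varepsilon,$$
$$\mu_g=\sum_\pm(\gamma_\pm)_*\big(|f_\pm|^2ds\big)+\big(1-\|g\|_{L^2}^2\big)\delta_O .$$
By Plancherel's theorem, $\mu_g$ is a probability measure.

Call $\hbar$ *non-resonant* if the eigenvalues of $P$ are linearly independent over $\mathbb Q$. Proposition 4 below shows that this is the usual situation.

**Theorem B.** *For any choice of times $t(\hbar)$, every semiclassical measure of $\psi^t$ is $\mu_g$ for some $g\in\mathcal G$. Conversely, along a sequence of non-resonant values of $\hbar$, for each $g\in\mathcal G$ there are times $t(\hbar)\to\infty$ such that $\psi^t\rightharpoonup\mu_g$.*

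*Proof.* On each compact interval, and for small $\hbar$, consider the measures
$$m_\sigma=\sqrt{2\pi/L}\sum_k(-1)^kc_{\sigma,k}\,e^{-it\varepsilon_{\sigma,k}}\,\delta_{\varepsilon_{\sigma,k}} .$$
By (9), $|m_\sigma|\to|\hat a_\sigma|\,d\varepsilon$. Along a subsequence, therefore, $m_\sigma\to g_\sigma\,d\varepsilon$ weakly on compact intervals, with $g\in\mathcal G$. We show that this convergence implies $\psi^t\rightharpoonup\mu_g$.

Define $f^K_\pm$ like $f_\pm$, with the integral restricted to $[-K,K]$. By Proposition 1(b), uniformly on compact sets strictly between $0$ and $x_\pm$,
$$\psi_K^t=p^{-1/2}\Big(e^{i(S/\hbar-\pi/4)}f^K_\pm(s(x))+e^{-i(S/\hbar-\pi/4)}f_\pm^K(-s(x))\Big)+o(1).$$
These two WKB states are carried by the disjoint arcs
$$(x,S'(x))=\gamma_\pm(s(x)),\qquad(x,-S'(x))=\gamma_\pm(-s(x)).$$
Since $dx/p=|ds|$, the measure of their sum is $|f^K_\pm|^2ds$ on these arcs.

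Let $K\to\infty$ and use (1). Any semiclassical measure of $\psi^t$ then agrees with $\mu_g$ away from $O$ and the turning points. By (10), the turning points carry no mass. The remaining mass is at $O$, which proves the first assertion.

For the converse, write $g_\sigma=h_\sigma\hat a_\sigma$ with $|h_\sigma|\le1$. Every point of the unit disc is the midpoint of two points of the unit circle. Choose numbers $q_{\sigma,2n},q_{\sigma,2n+1}$ of modulus one whose midpoint is the mean of $h_\sigma$ over $[\varepsilon_{\sigma,2n},\varepsilon_{\sigma,2n+2}]$. Then
$$\frac{2\pi}L\sum_kq_{\sigma,k}\,\delta_{\varepsilon_{\sigma,k}}\longrightarrow h_\sigma\,d\varepsilon .$$
Let $K=K(\hbar)\to\infty$ slowly enough for the labelling of Proposition 1 to apply. By Kronecker's theorem, there are arbitrarily large $t$ such that
$$\big|(-1)^ke^{-it\varepsilon_{\sigma,k}}-q_{\sigma,k}\big|\le1/K\quad\text{whenever }|\varepsilon_{\sigma,k}|\le K .$$
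For these times, (9) gives $m_\sigma\to g_\sigma\,d\varepsilon$. ∎

In particular, the state never concentrates on a point other than $O$, at any time scale.

The known passages are special cases. For $t=(n+\frac12)L+t_0$ with $n$ and $t_0$ fixed, (7) gives, up to a common phase,
$$g_\sigma=\hat a_\sigma\,e^{i(n+1/2)\theta_\sigma-i\varepsilon t_0}.$$
In the situation of (6), with $n=t_0=0$, each loop receives the density $\sqrt{2/\pi}\,e^{s}\exp(-2e^{2s})$. This is the Gaussian in the unstable coordinate $e^s$ found in [DR, P1, P2].

**Proposition 4.** *All but countably many $\hbar>0$ are non-resonant in each of the following cases:*

*(a) for the potential $(x^4-x^2)/2$;*

*(b) for $V+W$, where $V$ is any potential of Section 2 and $W$ belongs to a residual subset of $\mathcal W$.*

*Here $\mathcal W$ consists of the smooth real functions with all derivatives bounded that vanish on $I=[x_--1,x_++1]$ and satisfy $\sup|W|<\inf_{\mathbb R\setminus I}V$. These perturbations do not change the dynamics near the 8.*

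*Proof.* The eigenvalues $E_0<E_1<\cdots$ of $P$ are simple, hence analytic in $\hbar>0$. There are countably many nonzero finite integer sequences $(n_k)$. It therefore suffices to show that, for each of them, $\sum n_kE_k$ is not identically zero in $\hbar$.

(a) Let $\lambda_k(b)$ be the eigenvalues of $-\partial_y^2+by^2+y^4$. They are analytic in $b\in\mathbb R$, and scaling gives $2E_k=\hbar^{4/3}\lambda_k(-\hbar^{-2/3})$. An identity in $\hbar$ would thus give $\sum n_k\lambda_k(b)=0$ for all real $b$.

As $b\to+\infty$, there is an asymptotic expansion $\lambda_k(b)\sim b^{1/2}\sum_m\alpha_{k,m}b^{-3m/2}$. The Bender–Wu formula [BW], proved in [HS] (see also [K]), states that for each $k$ there is $C_k\ne0$ with
$$\alpha_{k,m}\sim C_k(-3/2)^m\,\Gamma(m+k+\tfrac12)\qquad(m\to\infty).$$
The identity would force $\sum_kn_k\alpha_{k,m}=0$ for all $m$. This is impossible, since the largest $k$ with $n_k\neq0$ dominates as $m\to\infty$.

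(b) We follow a standard genericity argument; compare [MS]. Take $\hbar=1$. The function $W\mapsto\sum n_kE_k$ is continuous on the Baire space $\mathcal W$. It suffices to show that it cannot vanish on a nonempty open set.

If it did, first-order perturbation theory would give $\sum n_k\rho_k=0$ on $(x_++1,\infty)$, where $\rho_k$ is the square of the $k$-th normalized eigenfunction. Writing $\tilde V=V+W$, we have
$$8E_k\rho_k'=-\rho_k'''+8\tilde V\rho_k'+4\tilde V'\rho_k .$$
So $\sum n_kE_k\rho_k$ is constant on this half-line, and it is zero because it is integrable. By iteration, $\sum n_kE_k^m\rho_k=0$ for all $m$. The Vandermonde determinant then forces every $n_k$ to vanish. ∎

It remains to ask when the particle can first be seen again on the loops.

**Theorem C.**

*(a) If $t/L\to\infty$ and $t\le L^B$ for a fixed $B$, then $\langle\psi^0,\psi^t\rangle\to0$ and $\psi^t\rightharpoonup\delta_O$.*

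*(b) For every $\eta>0$ there is $C_\eta$ such that, for all small $\hbar$, some $t\in[\hbar^{-1},\hbar^{-C_\eta}]$ satisfies $\|\psi^t-\psi^0\|_{L^2}\le\eta$.*

*Proof.* (a) We have
$$-t\varepsilon_{\sigma,k}=-tr_k+\frac tL\,(\theta_\sigma\circ F_\sigma)(r_k)+o(1),$$
and $tr_k$ is affine in $k$. Apply Lemma 3 with $\Lambda=t/L$ and $G=\theta_\sigma$. The weight $|\hat a_\sigma|^2$, together with (1) and (9), gives the first limit. Taking as weight $\hat a_\sigma$ times a test function, and absorbing $(-1)^k$ in the linear phase, gives $m_\sigma\to0$. Hence $g=0$ in the proof of Theorem B.

(b) This is the usual recurrence argument [BL], applied to very few frequencies. For small $\hbar$, the window $[-K,K]$ contains at most $KL$ eigenvalues of $P/\hbar$. Given an integer $Q\ge2$, Dirichlet's theorem provides an integer $1\le n\le Q^{KL}$ such that every $n\varepsilon_{\sigma,k}/(2\pi\hbar)$ in the window lies within $1/Q$ of an integer. For $t=n/\hbar$, (1) gives
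$$\|\psi^t-\psi^0\|_{L^2}\le2\pi/Q+2C/K .$$
Choose $K$ and $Q$ in terms of $\eta$. Then $Q^{KL}$ is bounded by a fixed power of $1/\hbar$. ∎

## 8. Conclusion

The dynamics on invariants proposed in [P1] has a finite lifetime. In phase space, the passages along the loops fade as soon as the number of turns tends to infinity. On the logarithmic scale the periodic motion survives until times of order $L^2$, and then gives way to a universal uniform law. This equilibrium lasts longer than any power of $L$, and holds at most later times. Still, within a time polynomial in $1/\hbar$ the initial state comes back, and the whole history starts again.

The flow at infinite time now has an exact description on the 8. For non-resonant $\hbar$, the possible images of the fixed point are precisely the measures $\mu_g$ with $|g_\sigma|\le|\hat a_\sigma|$.

We have not located the first late revival between $L^B$ and $\hbar^{-C}$, and our limits come without rates. The proofs also rely on having one degree of freedom, so they do not cover chaotic flows.
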